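\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem*{conjCD}{Conjecture (CD)}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\fa}{\mathfrak a}
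\newcommand{\fb}{\mathfrak b}
\newcommand{\sR}{{}^*\!R}
\newcommand{\sym}[1]{\mathfrak S_{#1}}

\title{Blocks for distinct primes with a single common character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a $p$-block and a $q$-block of a finite group, $p\neq q$, have exactly one irreducible character in common. We prove that they have commuting defect groups if their defect groups are abelian and $p,q\geq 7$. For arbitrary primes, and a common character of height zero in both blocks, we obtain the same conclusion if one defect group is cyclic, if both are Sylow subgroups, or if the group is $p$-solvable. This carries the trivial intersection problem of Liu--Willems--Xiong--Zhang from principal blocks to arbitrary blocks.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and let $p$ and $q$ be distinct primes. The $p$-blocks and the $q$-blocks give two partitions of $\Irr(G)$, and one would like to know what their relative position says about the subgroups of $G$. Following work of Bessenrodt and Zhang \cite{BZ}, Liu, Willems, Xiong and Zhang \cite{LWXZ} conjectured that a Sylow $p$-subgroup commutes with a Sylow $q$-subgroup if the two principal blocks share only the trivial character. Navarro, Rizo and Schaeffer Fry \cite{NRS} proposed a stronger version involving only characters of height zero. Both were reduced to almost simple groups and proved for $2\in\{p,q\}$ in these papers. Bartelt \cite{Bar} settled the stronger version for symmetric and alternating groups, and for simple groups of types $\mathrm A$, $\mathrm B$ and $\mathrm C$ at non-defining primes.

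All of this work concerns principal blocks. Here we show that the phenomenon extends to arbitrary blocks, with defect groups in place of Sylow subgroups. Call $\chi\in\Irr(G)$ \emph{solitary} if it has height zero both in its $p$-block $B$ and in its $q$-block $B'$, and
\[
\Irr(B)\cap\Irr(B')=\{\chi\}.
\]
We say that $B$ and $B'$ \emph{have commuting defect groups} if $[D,D']=1$ for some defect groups $D$ of $B$ and $D'$ of $B'$. We propose the following.

\begin{conjCD}
The $p$-block and the $q$-block of a solitary character have commuting defect groups.
\end{conjCD}

\noindent The height condition is needed. Let $Q_8$ act non-trivially on $C_3$. The character of degree $2$ of $Q_8$, inflated to $C_3\rtimes Q_8$, is the only common character of its $2$-block and its $3$-block, and their defect groups $Q_8$ and $C_3$ do not commute.

For abelian defect groups the height condition is automatic \cite{KM}. Our main theorem proves the conjecture in this case for all finite groups and all primes from $7$ on.

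\begin{thmalph}\label{thm:A}
Let $G$ be a finite group and $p,q\geq7$ distinct primes. Let $B$ be a $p$-block and $B'$ a $q$-block of $G$, both with abelian defect groups. If $|\Irr(B)\cap\Irr(B')|=1$, then $B$ and $B'$ have commuting defect groups.
\end{thmalph}

The next theorem holds for all primes and allows non-abelian defect groups.

\begin{thmalph}\label{thm:B}
Conjecture \textup{(CD)} holds for a solitary character $\chi\in\Irr(G)$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item one of the two blocks has cyclic defect groups,
\item $\chi(1)$ is prime to $pq$,
\item no composition factor of $G$ has order divisible by $pq$, e.g., $G$ is $p$-solvable.
\end{enumerate}
\end{thmalph}

\noindent The conjecture of \cite{LWXZ} is the case $\chi=1_G$ of (b). Parts (a) and (c) do not use the classification of finite simple groups (CFSG), and (b) uses it only through the class size criterion of \cite{Hall}. Our starting point is the following general result, which is also independent of the CFSG.

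\begin{thmalph}\label{thm:C}
Let $D$ and $D'$ be defect groups of the $p$-block and the $q$-block of a solitary character of $G$, and let $x\in D$. Then
\begin{enumerate}[\rm(i)]
\item $x$ commutes with a conjugate of each element of $D'$, and
\item $|D'|$ divides $|C_G(x)|$.
\end{enumerate}
\end{thmalph}

\noindent Part (i) comes from block orthogonality, in the spirit of Brauer and Tuan \cite{BT}. Part (ii) rests on an eigenvalue argument, which is the main new tool of the paper.

For symmetric groups, Fayers \cite{Fay} has described the partitions that are determined by their size and two cores. Here we obtain the height zero version for arbitrary blocks, extending \cite[Theorem~A(a)]{Bar}.

\begin{thmalph}\label{thm:D}
If exactly one irreducible character of $\sym n$ has height zero in both a given $p$-block and a given $q$-block, then these blocks have commuting defect groups.
\end{thmalph}

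Let us comment on the proof of Theorem~\ref{thm:A}. As observed in \cite{NRS}, a character of a simple group can have one extension in a given $p$-block and a different one in a given $q$-block. So it is not enough to construct common characters for simple groups. We instead apply the eigenvalue argument to a Lusztig restriction that is equivariant under the relevant automorphisms. This gives an inequality between two character degrees of a quasi-simple group, which forces both defect groups into one maximal torus.

Section~\ref{sec:1} proves Theorems~\ref{thm:B}(a), (b), \ref{thm:C} and~\ref{thm:D}. Section~\ref{sec:2} proves Theorem~\ref{thm:B}(c) and reduces Theorem~\ref{thm:A} to components of Lie type, which are treated in Section~\ref{sec:3}. Standing assumptions are displayed in boxes.

\section{Sections for two primes}\label{sec:1}

\subsection{Background}
Our reference for block theory is \cite{Nav}. For each prime $\ell$, fix an extension $\nu_\ell$ of the $\ell$-adic valuation to the algebraic numbers, and put $d_\ell(\psi)=\nu_\ell(|G|/\psi(1))$ for $\psi\in\Irr(G)$. Let $1_{\ell'}$ be the characteristic function of the $\ell$-regular elements. The complex span of the irreducible characters in a block, or set of blocks, $\fb$ is denoted by $\CF(\fb)$. For a $p$-element $x$ and a class function $f$, let $d^xf$ be the class function on $C_G(x)$ with value $f(xu)$ at $p$-regular $u$ and value $0$ elsewhere. We identify a $p$-block with its idempotent over a sufficiently large $p$-adic valuation ring $\OO$.

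We use the following standard facts, for either prime. Let $B$ be a $p$-block with defect group $D$.
\begin{enumerate}[\rm(F1)]
\item If $\eta$ is constant on $p$-sections, then $\eta\CF(B)\subseteq\CF(B)$.
\item There is a $p$-regular $u$ in the support of the block idempotent such that $D$ is a Sylow $p$-subgroup of $C_G(u)$ and $\nu_p(\omega_\psi(u^G))=0$ for all $\psi\in\Irr(B)$. If $\psi$ has height zero, it follows that $\nu_p(\psi(xu))=0$ for all $x\in D$.
\item We have $\nu_p\langle 1_{p'}\alpha,\psi\rangle\geq-d_p(\psi)$ for every generalized character $\alpha$ and every $\psi\in\Irr(G)$. Equality holds if $\alpha=\psi$ has height zero.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:C}}
Except in Section~\ref{sec:sym}, we fix the following notation.
\begin{center}
\fbox{$\chi\in\Irr(G)$ is solitary, with blocks $B$, $B'$ and defect groups $D$, $D'$.}
\end{center}
If $\eta$ is constant on $q$-sections, then $\eta\chi\in\CF(B')$ by (F1). Hence
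\begin{equation}\label{eq:basic}
\eta\chi-\langle\eta\chi,\chi\rangle\chi\quad\text{is orthogonal to }\CF(B).
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $A\trianglelefteq G$, let $\fa$ be the set of blocks of $A$ covered by $B$, and suppose that no other block of $G$ covers them. Let $\fb$ be a set of $p$-blocks of a subgroup $H\leq A$. Let $\delta$ be a linear map from class functions on $A$ to class functions on $H$ supported on $p$-regular elements, such that
\begin{enumerate}[\rm(1)]
\item $\delta$ commutes with multiplication by $1_{q'}$,
\item $\delta(\CF(b))$ lies in $\CF(\fb)$ for $b\in\fa$, and is orthogonal to $\CF(\fb)$ for the other $p$-blocks $b$ of $A$,
\item $\delta(\chi_A)\neq0$.
\end{enumerate}
Then $d_q(\psi)\geq d_q(\chi)$ for some $\psi\in\Irr(\fb)$.
\end{lemma}

\begin{proof}
Put $m=\langle1_{q'}\chi,\chi\rangle$ and $\Xi=\delta(\chi_A)\in\CF(\fb)$. By \eqref{eq:basic}, the restriction of $1_{q'}\chi-m\chi$ to $A$ is orthogonal to $\CF(\fa)$. Applying $\delta$, we see that the $\fb$-component of $1_{q'}\Xi$ is $m\Xi$. As $\Xi\neq0$, the number $m$ is an eigenvalue of the matrix
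\[
\bigl(\langle1_{q'}\varphi,\Phi_\mu\rangle\bigr)_{\varphi,\mu\in\IBr(\fb)},
\]
where $\Phi_\mu$ is the projective indecomposable character of $\mu$. Each $\varphi$ is the restriction of a generalized character. By (F3), all entries, and hence all eigenvalues, have $q$-adic valuation at least $-\max_{\psi\in\Irr(\fb)}d_q(\psi)$. But $\nu_q(m)=-d_q(\chi)$, again by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Let $\zeta$ and $\eta$ be the characteristic functions of the $p$-section of $x$ and of the $q$-section of $y\in D'$. By (F1) and \eqref{eq:basic},
\[
\langle\eta\chi,\zeta\chi\rangle=\langle\eta\chi,\chi\rangle\langle\chi,\zeta\chi\rangle,
\]
and this is positive by (F2). So the two sections meet, which is the claim.

(ii) Apply Lemma~\ref{lem:eigen} with $A=G$, $H=C_G(x)$, $\delta=d^x$, and $\fb$ the set of blocks of $H$ inducing $B$. Condition (1) is clear, (2) is Brauer's second main theorem, and (3) follows from (F2). We get $\nu_q|H|\geq d_q(\chi)=\nu_q|D'|$.
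\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(a) and (b)}
For (b), note that $D$ and $D'$ are Sylow subgroups. By Theorem~\ref{thm:C}(ii) and symmetry, the class sizes of $p$-elements are prime to $q$ and the class sizes of $q$-elements are prime to $p$. By \cite[Theorems A and B]{Hall}, this is equivalent to the existence of commuting Sylow $p$- and $q$-subgroups.

For (a), let $D=\langle x\rangle\neq1$ and $H=C_G(x)$. Let $\varphi$ be the irreducible Brauer character of a block of $H$ inducing $B$. By Dade's theory \cite{Da66}, the generalized decomposition number $d=d^x_{\chi\varphi}$ is, up to sign, a non-empty sum of fewer than $p$ distinct roots of unity of $p$-power order. The linear relations among such roots of unity are generated by sums over cosets of the group of order $p$. Hence $d$ is not divisible by $q$. Since $q$ is unramified in the corresponding cyclotomic field, we can choose $\nu_q$ with $\nu_q(\overline d)=0$.

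The function $f\colon g\mapsto\Phi_\varphi(x^{-1}g)$ is a combination of characters of $H$ with algebraic integer coefficients, and $f^G=\sum_{\psi\in\Irr(B)}\overline{d^x_{\psi\varphi}}\,\psi$. So the $B'$-component of $f^G$ is $\overline d\chi$. Suppose that no conjugate of $D'$ lies in $H$. Then the indecomposable summands in $B'$ of any $q$-adic lattice induced from $H$ have vertices of order less than $|D'|$. By Green's theorem their ranks are divisible by $q\,|G:D'|_q=q\,\chi(1)_q$. This gives $\nu_q(\overline d)>0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:D}}\label{sec:sym}
Let the blocks $B$, $B'$ have weights $w$, $w'$, and let $\chi$ be the character in the statement. The defect groups are the Sylow $p$-subgroups of $\sym{pw}$ and the Sylow $q$-subgroups of $\sym{qw'}$, so it suffices to show that $pw+qw'\leq n$. Write $pw=\sum_{i\geq1}a_ip^i$ with $0\leq a_i<p$. Let $x\in\sym{pw}$ have $a_i$ cycles of length $p^i$, and define $y\in\sym{qw'}$ likewise.

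Suppose that $\chi^\lambda\in\Irr(B)$ is non-zero at an element $g$ of the $p$-section of $x$. The cycles of $g$ of length divisible by $p^i$ cover $p^i\lfloor pw/p^i\rfloor$ points. By the Murnaghan--Nakayama rule, at least $\lfloor pw/p^i\rfloor$ hook lengths of $\lambda$ are divisible by $p^i$. Thus $d_p(\chi^\lambda)\geq\nu_p((pw)!)$, that is, $\chi^\lambda$ has height zero.

Let $\zeta$ and $\eta$ be the characteristic functions of the sections of $x$ and $y$. By what we have shown, $\zeta\chi$ and $\eta\chi$ involve only height zero characters of $B$ and $B'$, respectively. As in the proof of Theorem~\ref{thm:C}(i), $x$ commutes with a conjugate $y'$ of $y$. A point moved by both would lie in an $\langle x,y'\rangle$-orbit of length $p^iq^j$ with $i,j\geq1$. Counting cycles of $x$ and $y'$ would give $q^j<p$ and $p^i<q$, which is impossible. So $x$ and $y'$ have disjoint supports.\qed

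\section{Reduction to components of Lie type}\label{sec:2}

\subsection{Background}\label{sec:clifford}
Let $N\trianglelefteq G$ and let $c$ be a $G$-invariant $p$-block of $N$ with defect group $D_0$. Dade's group $G[c]$ consists of those $g\in G$ for which $\OO[Ng]c$ contains a unit of $\OO Gc$ centralizing $N$. It is normal in $G$, we have $N\leq G[c]\leq NC_G(D_0)$, and each block of $G[c]$ covering $c$ is covered by a unique block of $G$; see \cite{Da73} and \cite[Section~3]{Mu13}. The next lemma is a form of the theory of naturally Morita equivalent blocks \cite{Kul}.

\begin{lemma}\label{lem:dade}
Let $A=G[c]$, suppose that $p\nmid|A:N|$, and let $P\leq D_0$ be abelian. Let $\beta$ be a block of $C_A(P)$ such that $b=\beta^A$ covers $c$. Then there are a $c$-Brauer pair $(P,c_P)$ and an integer $e$, depending only on $b$, such that $\psi\mapsto\frac1e\psi_{C_N(P)}$ defines bijections $\Irr(\beta)\to\Irr(c_P)$ and $\IBr(\beta)\to\IBr(c_P)$.
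\end{lemma}

\begin{proof}
The centralizer of $N$ in $\OO Ac$ is a crossed product of the $p'$-group $A/N$ over the local ring $Z(\OO Nc)$. So it contains a twisted group algebra $E$ of $A/N$ over $\OO$, and $\OO Ac=E\otimes_\OO\OO Nc$. The block $b$ corresponds to a factor $\mathrm{Mat}_e(\OO)$ of $E$. The Brauer homomorphism $\Br_P$ sends the homogeneous units of $E$ to homogeneous units centralizing $C_N(P)$. We obtain the same factorization for $C_A(P)$ over each $c_P$, and $\beta=\Br_P(b)c_P$ corresponds to the same matrix factor.
\end{proof}

Suppose that a group $X$ acts on $N$, fixes $c$ and induces all inner automorphisms. A \emph{defect group of $c$ in $X$} is a maximal $p$-subgroup $P\leq X$ with $\Br_P(c)\neq0$. These subgroups are $X$-conjugate. If $B$ covers $c$, then $D\cap N$ is a defect group of $c$, and by orders $D$ is a defect group of $c$ in $ND$.

Next, let $\theta\in\Irr(N)$ lie under $\chi$ and let $T=G_\theta$. There is a central extension $\hat T$ of $T$ by a cyclic group $Z_0$, containing $N\times Z_0$, in which $N$ is normal and $\theta$ extends to a character $\hat\theta$ that is faithful on $Z_0$. Put $G^\flat=\hat T/N$. Then $\chi=(\hat\theta\chi^\flat)^G$ for a unique $\chi^\flat\in\Irr(G^\flat)$. The following lemma uses the method of dominated blocks, cf.\ \cite{Mu98}.

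\begin{lemma}\label{lem:quot}
The character $\chi^\flat$ is solitary. Moreover, $D$ can be chosen in $T$ such that $d_p(\theta)=\nu_p|D\cap N|$ and the Sylow $p$-subgroup $D^\flat$ of the preimage of $DN/N$ in $G^\flat$ is a defect group for $\chi^\flat$. If $D$ is abelian, so is $D^\flat$. The same holds for $q$.
\end{lemma}

\begin{proof}
For $g\in\hat T$ and $\psi\in\Irr(G^\flat)$ we have
\begin{equation}\label{eq:omega}
\omega_{\hat\theta\psi}(g^{\hat T})=\omega_\psi\bigl((gN)^{G^\flat}\bigr)\cdot\bigl|C_{G^\flat}(gN):C_{\hat T}(g)N/N\bigr|\cdot\frac{|g^N|\,\hat\theta(g)}{\theta(1)},
\end{equation}
and all three factors are algebraic integers. Let $\psi$ lie in both blocks of $\chi^\flat$. It lies over the same character of $Z_0$ as $\chi^\flat$, and by \eqref{eq:omega} the irreducible character $(\hat\theta\psi)^G$ lies in $B$ and $B'$. Hence $\psi=\chi^\flat$.

Take $u$ as in (F2). Some $T$-class in $u^G\cap T$ has a $p$-adic unit as value under $\omega_{\hat\theta\chi^\flat}$, and we may assume that it contains $u$. Then $\nu_p|C_T(u)|\geq d_p(\chi)=\nu_p|D|$, so we may take $D\leq C_T(u)$. Let $g\in\hat T$ lift $u$. Since $\hat\theta(g)\neq0$, the class of $g$ maps bijectively onto $u^T$. So for $\psi=\chi^\flat$ all factors in \eqref{eq:omega} are $p$-adic units. The first two show that $D^\flat$ contains a defect group for $\chi^\flat$, and the third that $d_p(\theta)\leq\nu_p|D\cap N|$. Therefore
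\[
\nu_p|D^\flat|\geq d_p(\chi^\flat)=\nu_p|Z_0|+d_p(\chi)-d_p(\theta)\geq\nu_p|D^\flat|.
\]
Equality holds throughout, so $\chi^\flat$ has height zero and defect group $D^\flat$.

If $D$ is abelian, then $[D^\flat,D^\flat]\leq Z_0$. For non-central $x\in D^\flat$, the character $\chi^\flat$ would then vanish on $xC_{G^\flat}(D^\flat)$, contrary to (F2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(c)}
The hypothesis of Theorem~\ref{thm:B}(c) passes to sections and to central extensions. In Theorem~\ref{thm:A} the common character is solitary by \cite{KM}. So we can treat both theorems together.
\begin{center}
\fbox{$(G,\chi)$ is a counterexample to Theorem \ref{thm:A} or \ref{thm:B}(c) with $|G:Z(G)|$ minimal.}
\end{center}
Let $N/Z(G)$ be a minimal normal subgroup of $G/Z(G)$. Let $\theta\in\Irr(N)$ lie under $\chi$, with $p$-block $c$ and $q$-block $c'$.

\begin{lemma}\label{lem:min}
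The blocks $c$ and $c'$ are $G$-invariant, and $D'\leq G[c]$ and $D\leq G[c']$. We can choose $D,D'\leq G_\theta$ with $[D,D']\leq N$. Finally, $pq$ divides $|N:Z(G)|$.
\end{lemma}

\begin{proof}
Let $\psi\in\Irr(G_c)$ be the Fong--Reynolds correspondent of $\chi$. A character in both blocks of $\psi$ induces irreducibly to a character in $B$ and $B'$, so it equals $\psi$. The blocks of $\psi$ induce $B$ and $B'$, and $d_\ell(\psi)=d_\ell(\chi)$ for $\ell=p,q$. Thus $\psi$ is solitary, with the same defect groups as $\chi$. By minimality $G_c=G$, and likewise for $c'$.

Let $A=G[c]$, and let $\eta(g)$ be $1$ if $g_q\in A$ and $0$ otherwise. As $\eta$ is inflated from $G/A$, each constituent of $\eta\chi$ lies over a constituent of $\chi_A$, and hence lies in $B$. By \eqref{eq:basic}, $\eta\chi=\chi$, and (F2) gives $D'\leq A$. Likewise $D\leq G[c']$. The choice of $D$ and $D'$ is possible by Lemma~\ref{lem:quot} and minimality.

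Suppose that $q\nmid|N:Z(G)|$. Then $D'$ is a Sylow $q$-subgroup of $K=NDD'$. Since $D$ is a defect group of $c$ in $ND\trianglelefteq K$, we have $K=NN_K(D)$. So some $N$-conjugate $Q$ of $D'$ normalizes $D$, and $[D,Q]\leq D\cap N$. As $Q\leq NC_G(D\cap N)$, the automorphisms of $D\cap N$ induced by $Q$ are induced by the $q'$-group $N/Z(G)$, so they are trivial. Coprime action gives $[D,Q]=1$, a contradiction. The same argument applies to $p$.
\end{proof}

The last assertion proves Theorem~\ref{thm:B}(c).

\subsection{Components}\label{sec:comp}
From now on \fbox{$p,q\geq7$ and $D$, $D'$ are abelian}. We have $N=L_1\cdots L_vZ(G)$ with conjugate quasi-simple groups $L_i$. Let $L$ be any one of them, $S=L/Z(L)$, and $\hat L$ the universal cover of $S$. Let $\theta_L\in\Irr(\hat L)$ lie under $\theta$, with blocks $\hat c$ and $\hat c'$. Define
\begin{center}
\fbox{$U$ and $U'$ are the images of $N_D(L)$ and $N_{D'}(L)$ in $\Aut(S)$.}
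\end{center}
Since $\Br_D(c)\neq0$ and $D\cap L$ is a defect group of the block of $L$ under $c$, the group $U$ is a defect group of $\hat c$ in $SU$, and $U\cap S$ is the image of $D\cap L$. The same holds for $U'$. By Lemma~\ref{lem:min},
\begin{equation}\label{eq:UU}
[U,U']\leq S,\qquad U'\leq SC_{\Aut(S)}(U\cap S),\qquad U\leq SC_{\Aut(S)}(U'\cap S).
\end{equation}
Call $L$ \emph{good} if $U$ commutes with an $S$-conjugate of $U'$.

\begin{lemma}\label{lem:glue}
Some component $L_i$ is not good.
\end{lemma}

\begin{proof}
Suppose that all are good. Let $\bar N=N/Z(G)=S_1\times\dots\times S_v$. It suffices to find $n\in N$ such that the images of $D$ and $D'^n$ in $\Aut(\bar N)$ commute. For then $[D,D'^n]\leq Z(G)$, so $[D,D'^n]=1$ by coprimality. If $D$ and $D'$ normalize all components, we choose $n$ one component at a time.

Otherwise $D\cap N$ and $D'\cap N$ are central, since $D$ and $D'$ both lie in $NC_G(D\cap N)$ and in $NC_G(D'\cap N)$. So $U\cap S=U'\cap S=1$ for every component, and the images of $D$ and $D'$ meet $\bar N$ trivially. We use the following form of \cite[Theorem~2]{AS}. For $\bar N\leq X\leq\Aut(\bar N)$, an $\bar N$-class of complements to $\bar N$ in $X$ is the same as a choice, for one $S_i$ in each $X$-orbit, of an $S_i$-class of homomorphisms $N_X(S_i)/\bar N\to\Aut(S_i)$ lifting the outer action.

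Let $X$ be the image of $NDD'$. Commuting conjugates of $U$ and $U'$ provide such lifts, and hence a complement $X_p\times X_q$. At every component, the group induced by the stabilizer in $X_p$ is a defect group of $\hat c$ in $SU$, so it is $S$-conjugate to $U$. The same criterion, applied to $\bar NX_p$, shows that $X_p$ is $\bar N$-conjugate to the image of $D$. Likewise $X_q$ is $\bar N$-conjugate to the image of $D'$.
\end{proof}

We will contradict this lemma by showing that every component is good.

\begin{lemma}\label{lem:cyc}
If one of $U$, $U'$ is cyclic and meets $S$ trivially, then $L$ is good.
\end{lemma}

\begin{proof}
Let $U'$ be this group, generated by the image of $y\in N_{D'}(L)$. Then $D'\cap N\leq Z(G)$. Put $X=N\langle y\rangle$ and extend $\theta$ to $\tilde\theta\in\Irr(X)$, with central character $\omega$. As $y\in G[c]$, there is a central unit of $\OO Xc$ in $\OO[Ny]c$. A suitable power of the product of its $D$-conjugates is a $D$-invariant such unit $w$.

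For the sum $K$ of an $N$-class in $Ny$, write $Kc=wz_K$ with $z_K\in Z(\OO Nc)$. This shows that $\omega(K)$ is constant on $D$-orbits of classes. Since $\omega(w)$ is a unit, $\omega(K)$ is a unit for some $D$-invariant $K$. Then $Kc$ is a unit, and $\Br_D(c)\neq0$ implies $\Br_D(K)\neq0$. So some $g\in Ny$ centralizes $D$ and satisfies $\tilde\theta(g)\neq0$.

The $q$-block of $\tilde\theta$ has defect group $(D'\cap N)\langle y\rangle$. Hence $g_q\in Ny$ is $N$-conjugate to a central multiple of $y$. Thus an $N$-conjugate of $y$ centralizes $D$.
\end{proof}

Let $x\in U\cap S$ and $y\in U'\cap S$. Apply Theorem~\ref{thm:C}(i) to elements of $D\cap N$ and $D'\cap N$ whose coordinates in $\bar N$ are all $G$-conjugate to $x$ and to $y$, respectively. This gives:
\begin{equation}\label{eq:xy}
\text{$x$ commutes with an $N_G(L)$-conjugate of $y$.}
\end{equation}
Note that $N_G(L)$ preserves the $S$-classes of $U\cap S$ and $U'\cap S$.

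To apply Lemma~\ref{lem:eigen} to a component, assume the following.
\begin{equation}\label{eq:inner}
U\cap S\neq1,\text{ and all $p$-elements of $C_{\Aut(S)}(U\cap S)$ lie in $S$.}
\end{equation}
Form $(G^\flat,\chi^\flat)$ as in Lemma~\ref{lem:quot}, now for the normal subgroup $C_G(N)$. The map $\hat L^v\to N$ lifts to $\hat T$. Its image is perfect and centralizes $C_G(N)$, so it lies in the kernel of the extended character. Let $N^\flat$ be the product of $Z_0$ with the image of $\hat L^v$ in $G^\flat$. Then $C_{G^\flat}(N^\flat)=Z_0$, and the constituents of $\chi^\flat$ on $\hat L^v$ are constituents of $\chi$. So if $\theta^\flat\in\Irr(N^\flat)$ lies under $\chi^\flat$, its $p$-block $c^\flat$ is $G^\flat$-invariant, and by Lemma~\ref{lem:quot}
\begin{equation}\label{eq:dtheta}
d_q(\theta^\flat)=\nu_q|Z_0|+v\,\nu_q|U'\cap S|.
\end{equation}
Put $A=G^\flat[c^\flat]$ and let $\fa$ be the set of $p$-blocks of $A$ under $\chi^\flat$. By \eqref{eq:inner}, $A$ normalizes each component and $A/N^\flat$ is a $p'$-group.

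\begin{lemma}\label{lem:num}
Assume \eqref{eq:inner}. Let $P_0$ be a subgroup of a defect group of $c^\flat$, let $H=C_A(P_0)$, and let $\fb$ be the set of blocks of $H$ inducing a block in $\fa$.
\begin{enumerate}[\rm(i)]
\item If there is a map $\delta$ as in Lemma~\ref{lem:eigen} for $(G^\flat,\chi^\flat)$, then $d_q(\psi_0)\geq d_q(\theta^\flat)$ for some $c^\flat$-Brauer pair $(P_0,c_0)$ and some $\psi_0\in\Irr(c_0)$.
\item $|U'\cap S|$ divides $|C_S(x)|$ for all $x\in U\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:eigen} gives $\beta\in\fb$ and $\psi\in\Irr(\beta)$ with $d_q(\psi)\geq d_q(\chi^\flat)\geq d_q(\chi_1)$, where $\chi_1\in\Irr(\beta^A)$ lies under $\chi^\flat$. By Lemma~\ref{lem:dade}, $\psi(1)=e\psi_0(1)$ and $\chi_1(1)=e\theta^\flat(1)$ with the same $e$. Since $|H:C_{N^\flat}(P_0)|=|A:N^\flat|$, the claim follows.

(ii) Choose $x_0$ in a defect group of $c^\flat$ with all coordinates conjugate to $x$. Take $P_0=\langle x_0\rangle$ and $\delta=d^{x_0}$. Condition (3) holds because the element $u$ of (F2) lies in $A$. Now use (i) and \eqref{eq:dtheta}.
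\end{proof}

\subsection{Alternating and sporadic components}

\begin{proposition}\label{prop:small}
The component $L$ is good if $S$ is alternating, sporadic, the Tits group, or of Lie type with exceptional Schur multiplier.
\end{proposition}

\begin{proof}
Here $|\Out(S)|$ is prime to $pq$, so $U,U'\leq S$, and we may assume that both are non-trivial.

If $S=\mathfrak A_n$, then $U$ and $U'$ are Sylow subgroups of $\sym{pw}$ and $\sym{qw'}$; see \cite{Cab} for the spin blocks. As they are abelian, $w<p$ and $w'<q$. By \eqref{eq:xy}, a product of $w$ disjoint $p$-cycles commutes with a product of $w'$ disjoint $q$-cycles. A common moved point would force $w\geq q$ and $w'\geq p$, which is impossible. Hence $pw+qw'\leq n$ and $L$ is good.

Otherwise, $S$ has an element of order $pq\geq77$ by \eqref{eq:xy}. By \cite{Atlas}, $S$ is the Monster, $pq=119$, and an element of order $17$ has centralizer of order $17\cdot168$. By Lemma~\ref{lem:num}(ii), $U$ and $U'$ have prime order, and \eqref{eq:xy} finishes the proof.
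\end{proof}

\section{Groups of Lie type}\label{sec:3}

\subsection{Background}\label{sec:lie}
We refer to \cite{GM} for the character theory used here. Now $\hat L=\bG^F$, where $\bG$ is simple and simply connected and $F$ is a Steinberg endomorphism. If $p\nmid|Z(\bG^F)|$, then $\Out(S)$ has cyclic Sylow $p$-subgroups. In that case we may assume $U\cap S\neq1$ by Lemma~\ref{lem:cyc}, and likewise for $q$.

If $p$ is the defining characteristic, then $U\cap S$ is an abelian Sylow $p$-subgroup, so $S=\PSL_2(p^f)$. This group has no element of order $pq$, contrary to \eqref{eq:xy}. Thus we may assume that \fbox{$p$ and $q$ are non-defining}.

Until the end of Section~\ref{sec:geom}, assume that \fbox{$p\nmid|Z(\bG^F)|$}. Let $P\cong U\cap S$ be a defect group of $\hat c$. As $p$ is good, $\bM=C_\bG(P)$ is a Levi subgroup. As $P$ is a radical subgroup, $P=Z(\bM)^F_p=Z^\circ(\bM)^F_p$.

Let $\Gamma$ be the centralizer of $F$ and $P$ in the group generated by the bijective endomorphisms of $\bG$, and let $\Gamma_0$ be its subgroup of algebraic automorphisms. By \cite[Sections 1.15 and 2.5]{GLS}, $\Gamma/\langle F\rangle=C_{\Aut(\bG^F)}(P)$, and
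\[
\Gamma=\Gamma_0\langle\phi\rangle,\qquad F=\sigma\phi^k,
\]
for a Steinberg endomorphism $\phi$, some $k\geq1$, and some $\sigma\in\Gamma_0$ commuting with $\phi$. The inner elements of $\Gamma_0$ come from $\bM$, so $\Gamma_0$ acts on $Z^\circ(\bM)$ through a group of order dividing $6$. Taking norms shows that the torus $\bS=(Z^\circ(\bM)^{\Gamma_0})^\circ$ contains $P$. Hence $\bM=C_\bG(\bS)$, and a generic cocharacter of $\bS$ defines a $\Gamma_0$-stable parabolic subgroup $\bM\bV$ with unipotent radical $\bV$.

\begin{lemma}\label{lem:nofield}
Condition \eqref{eq:inner} holds. In particular, $U\leq S$.
\end{lemma}

\begin{proof}
It suffices to show that $p\nmid k$. On $\bS$ we have $F=\phi^k$ and $1\neq\bS^F_p=P\leq\bS^\phi$. So $\phi$ has the eigenvalue $1$ on the cocharacter lattice of $\bS$ modulo $p$. If $p\mid k$, then $p$ divides $|\det(1+\phi+\dots+\phi^{k-1})|=|\bS^F:\bS^\phi|$, a contradiction.
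\end{proof}

\subsection{Lusztig restriction with automorphisms}\label{sec:geom}
Let $\xi\in\Irr(\bM^F)$ be a canonical character of $\hat c$, that is, the character trivial on $P$ in a maximal $\hat c$-Brauer pair.

\begin{proposition}\label{prop:key}
We have $d_q(\xi)\geq d_q(\theta_L)$.
\end{proposition}

\begin{proof}
We keep $N^\flat$, $c^\flat$ and $A$ from Section~\ref{sec:comp}. Identify $P_0=P^v$ with its image in $N^\flat$, and put $H=C_A(P_0)$, so that $A=N^\flat H$. The characters in $c^\flat$-Brauer pairs at $P_0$ all have degree $\xi(1)^v$. By Lemma~\ref{lem:num}(i) and \eqref{eq:dtheta}, it suffices to construct $\delta$.

\smallskip
\noindent\textbf{An equivariant variety.}
We make field automorphisms algebraic by restriction of scalars, a device used in \cite{Ruh}. On $\bG^k$ define
\[
\tau(g_1,\dots,g_k)=(g_2,\dots,g_k,\sigma(g_1)),\qquad F'=\tau\circ(\phi,\dots,\phi).
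\]
The first projection identifies $(\bG^k)^{F'}$ with $\bG^F$. Let $\phi^{-1}$ act as $\tau$, and let $\alpha\in\Gamma_0$ act as $(\alpha,\phi^{-1}\alpha\phi,\dots,\phi^{1-k}\alpha\phi^{k-1})$. This is an action of $\Gamma/\langle F\rangle$ by algebraic automorphisms. It commutes with $F'$, stabilizes $\bM^k$ and $\bV^k$, and extends the action on $\bG^F$. Hence $C_{\Aut(\bG^F)}(P)$ acts on the Deligne--Lusztig variety
\[
\{g\bV^k\mid g^{-1}F'(g)\in\bV^k\cdot F'(\bV^k)\},
\]
with $\bM^F$ acting by conjugation. So $H$ acts on the $v$-th power $Y$ of this variety.

For $P_1\leq P_0$, put $A_1=C_A(P_1)$ and $N_1=C_{\hat L^v}(P_1)$. By \cite[Section 3.A]{BDR}, the fixed point set $Y_1$ of $P_1$ is the Deligne--Lusztig variety of the Levi subgroup centralizing $P_1$. Moreover, a pair of $p$-elements, or of $q$-elements, acting by left and right multiplication has a fixed point on $Y_1$ only if the two are $N_1$-conjugate. On $A_1\times_{N_1}Y_1$, let $A_1$ act on the left and let $H$ act by $(a,y)h=(ah,h^{-1}(y))$. Let $\mu_1(a,h)$ be the Lefschetz number of $z\mapsto azh^{-1}$ on this variety, and define
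\[
(\sR_1f)(h)=\frac1{|A_1|}\sum_{a\in A_1}\mu_1(a,h)f(a),\qquad\delta_1f=1_{p'}\,\sR_1f.
\]
The map $\sR_1$ and its adjoint $R_1$ preserve generalized characters, and they are the identity if $A_1=H$. We will take $\delta=\delta_1$ for $P_1=1$.

For a non-defining prime $\ell$, a Lefschetz number can be computed on the fixed points of the $\ell$-part \cite[Theorem 3.2]{DL}. Therefore $\sR_1$ commutes with multiplication by $1_{p'}$ and by $1_{q'}$, which gives condition (1). Now let $x\in P_0$, and use the index $2$ for the objects attached to $P_1\langle x\rangle$. For $p$-regular $u\in H$, the number $\mu_1(a,xu)$ vanishes unless $a_p$ is conjugate to $x$, and $\mu_1(xu',xu)=\mu_2(u',u)$ for $p$-regular $u'\in A_2$. Thus
\begin{equation}\label{eq:curtis}
(\sR_1f)(xu)=(\sR_2f_{A_2})(xu)=\delta_2(d^xf)(u).
\end{equation}

\smallskip
\noindent\textbf{Non-vanishing.}
If $f$ is a generalized character, \eqref{eq:curtis} and induction give $(\sR_1f)(u)\equiv f(u)$ modulo the maximal ideal of $\OO$. With $u$ as in (F2), this proves condition (3).

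\smallskip
\noindent\textbf{Block analysis.}
We adapt the idea of \cite[Theorem 2.5]{CE99} to the groups $A_1$. Call $\chi_1\in\Irr(A_1)$ a \emph{$p'$-character} if it lies over the union $\mathcal E(N_1,p')$ of the Lusztig series of $p'$-elements. Each cohomology group of $Y_1$ respects Lusztig series \cite[Th\'eor\`eme 11.4]{BR}. So $R_1$ and $\sR_1$ send $p'$-characters to combinations of $p'$-characters. The $p'$-characters of $H$ are trivial on $P_0$.

Call a block of $A_1$ \emph{relevant} if it induces a block of $A$ covering $c^\flat$. Condition (2) follows from the next claim for $P_1=1$.

\emph{Let $b_1$ and $\beta$ be blocks of $A_1$ and $H$, at least one of them relevant. If $f\in\CF(b_1)$ and $\delta_1f$ has non-zero $\beta$-component, then $\beta^{A_1}=b_1$.}

We use induction on $|A_1|$. The case $A_1=H$ is clear, so choose $x\in P_0$ with $A_2<A_1$.

First let $f$ be a $p'$-character. Then $\delta_1f=\delta_2(d^xf)$ by \eqref{eq:curtis}. The claim follows from Brauer's second main theorem and induction.

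Next let $b_1$ be relevant. By \cite{Geck}, $\mathcal E(N_1,p')$ is a basic set for $N_1$. By Lemma~\ref{lem:dade}, $f$ agrees on $p$-regular elements with a combination of $p'$-characters of $b_1$. So the first case applies.

Finally let $\beta$ be relevant. It has the central defect group $P_0\times(Z_0)_p$. Its unique character $\psi$ trivial on this group is a $p'$-character, and $1_{p'}\psi$ is its only irreducible Brauer character. Let $\chi_1$ be a constituent of $R_1\psi$. It is a $p'$-character trivial on $(Z_0)_p$, so the $\beta$-component of $\sR_1\chi_1$ is a non-zero multiple of $\psi$. By the first case, $\chi_1$ lies in $\beta^{A_1}$. Since
\[
0\neq\langle\delta_1f,\psi\rangle=\langle1_{p'}f,R_1\psi\rangle,
\]
we conclude that $b_1=\beta^{A_1}$.
\end{proof}

\subsection{A common maximal torus}
In this subsection, $F$ is a Frobenius endomorphism defining an $\mathbb F_r$-structure, and $p$ and $q$ may divide $|Z(\bG^F)|$. Choose a regular embedding $\bG\leq\tilde\bG$ and put $\tilde G=\tilde\bG^F$. In type $\mathrm A$ we take $\tilde G=\GL_n(\varepsilon r)$, where $\varepsilon=-1$ denotes the unitary group. Let $\tilde\theta\in\mathcal E(\tilde G,t)$ lie over $\theta_L$. Let $\bC=C_{\tilde\bG^*}(t)$, and let $\gamma$ be the unipotent character of $\bC^F$ corresponding to $\tilde\theta$ under Jordan decomposition.

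For $\ell\in\{p,q\}$, the $\ell$-block of $\tilde\theta$ has abelian defect groups. This is clear if $\ell\nmid|Z(\bG^F)|$. Otherwise $\ell\mid\gcd(n,r-\varepsilon)$, and by \cite{FS} a defect group is a Sylow $\ell$-subgroup of
\begin{equation}\label{eq:FS}
C_{\tilde G}(t_{\ell'})=\prod_i\GL_{m_i}\bigl((\varepsilon r)^{f_i}\bigr).
\end{equation}
Its intersection with $\bG^F$ has abelian image in $S$, which forces $m_i<\ell$ for all $i$.

Let $e_\ell$ be the order of $r$ modulo $\ell$, and let $(\bL_\ell,\lambda_\ell)$ be the $e_\ell$-cuspidal pair of $\bC$ below $\gamma$ \cite[Theorem 3.2]{BMM}. We need the classification of $\ell$-blocks for $\ell\geq7$, in the case of abelian defect groups; see \cite[Theorem 4.4]{CE94}, \cite[Theorem 4.1, Lemmas 4.13 and 4.16]{CE99} and \cite[Theorem 1.4, Section 2.3]{Eng}. It gives the following. The pair $(\bL_\ell,\lambda_\ell)$ is also the $e_\ell$-cuspidal pair of $C_{\tilde\bG^*}(t_{\ell'})$ that labels the $\ell$-block of $\tilde\theta$, and its relative Weyl group is an $\ell'$-group. If $\bM_\ell\leq\tilde\bG$ is dual to $C_{\tilde\bG^*}(Z^\circ(\bL_\ell))$, then $\tilde D_\ell=Z(\bM_\ell)^F_\ell$ is a defect group. Lusztig induction to $C_{\tilde G}(\tilde D_\ell)$ of the character in $\mathcal E(\bM_\ell^F,t)$ corresponding to $\lambda_\ell$ is, up to sign, an irreducible character $\tilde\xi_\ell$ in a maximal Brauer pair. Consequently:
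\begin{enumerate}[\rm(J1)]
\item A torus of $\tilde\bG$ dual to an $F$-stable maximal torus of $\bL_\ell$ contains a conjugate of $\tilde D_\ell$, and $|\tilde D_\ell|=|Z^\circ(\bL_\ell)^F|_\ell$.
\item We have $d_q(\tilde\xi_p)=d_q(\lambda_p)$ and $d_q(\tilde\theta)=d_q(\gamma)$.
\end{enumerate}

\begin{proposition}\label{prop:torus}
Some $F$-stable maximal torus of $\tilde\bG$ contains conjugates of both $\tilde D_p$ and $\tilde D_q$.
\end{proposition}

\begin{proof}
By (J1), it suffices to show that $\bL_p$ and a $\bC^F$-conjugate of $\bL_q$ share an $F$-stable maximal torus. If both primes divide $|Z(\bG^F)|$, then $e_p=e_q$ and this is clear. So we may assume that $p\nmid|Z(\bG^F)|$. In the exceptional types, including ${}^3\mathrm D_4$, we may also assume that $q\geq11$.

The restrictions of $\tilde\theta$ to $\bG^F$ and of $\tilde\xi_p$ to $\bM^F$ are multiplicity free. The number of constituents of each divides the number of $z\in Z(\tilde\bG^*)^F$ with $tz$ conjugate to $t$. This number is prime to $q$. Indeed, it divides $|Z(\bG^F)|$, and in type $\mathrm A$ such a $z$ of order $q$ would make every $m_i$ in \eqref{eq:FS} divisible by $q$. So Proposition~\ref{prop:key} and (J2) give
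\begin{equation}\label{eq:star}
d_q(\lambda_p)\geq d_q(\gamma).
\end{equation}

\smallskip
\noindent\textbf{Exceptional types.}
Here $q$ does not divide the order of the Weyl group, and $\Phi_{e_q}$ is the only cyclotomic factor of the order polynomial whose value is divisible by $q$. By \cite[Section 3]{BMM}, $\sR_{\bL_p}^\bC\gamma$ is the sum of the $N_{\bC^F}(\bL_p)$-conjugates of $\lambda_p$, multiplied by a sign and by a character degree of the relative Weyl group. So its degree has the same $q$-part as $\lambda_p(1)$. Up to powers of the defining prime, this degree is a sum of terms
\[
\pm\frac{|\bL_p^F:\bT^F|}{|W_{\bL_p}(\bT)^F|}\,\langle\gamma,R_\bT^\bC1\rangle
\]
over the classes of $F$-stable maximal tori $\bT\leq\bL_p$. Hence some such $\bT$ satisfies $\langle\gamma,R_\bT^\bC1\rangle\neq0$ and
\[
\nu_q|\bT^F|\geq d_q(\lambda_p)\geq d_q(\gamma)=\nu_q|Z^\circ(\bL_q)^F|.
\]
Let $\bT_0$ be the $\Phi_{e_q}$-part of $\bT$. Since $\gamma$ occurs in a Lusztig induction from the $e_q$-split Levi subgroup $C_\bC(\bT_0)$, we may assume that $\bL_q\leq C_\bC(\bT_0)$. Then $\bT_0\leq Z^\circ(\bL_q)$. By orders, $\bT_0$ is the whole $\Phi_{e_q}$-part of $Z^\circ(\bL_q)$, so $\bT\leq C_\bC(\bT_0)=\bL_q$.

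\smallskip
\noindent\textbf{Classical types.}
Orders and unipotent degrees are invariant under isogeny, and central tori contribute equally to both sides of \eqref{eq:star}. So we may regard $\bC^F$ as a direct product of general linear, general unitary, symplectic and orthogonal groups. It suffices to prove, for a single factor of rank $n$, that $d_q(\lambda_p)\leq d_q(\gamma)$, and that equality gives a common torus.

The character $\gamma$ is labelled by a partition or symbol, which we view as a set of beads on $\mathbb Z$ or on $\mathbb Z\times\mathbb Z/2$. For $\ell\in\{p,q\}$, removing a hook or cohook of the kind attached to $\ell$ moves a bead by a fixed translation $\tau_\ell$, of some length $n_\ell$. The label of $\lambda_\ell$ is reached after the maximal number $w_\ell$ of such moves. Up to isogeny, $\bL_\ell$ is a product of $w_\ell$ tori $\bT_\ell$ of rank $n_\ell$ and a classical group of rank $n-n_\ell w_\ell$. The relative Weyl group is an $\ell'$-group, so $w_\ell<\ell$.

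The number $w_q$ counts the pairs consisting of a bead at some position $x$ and a gap at $\tau_q^j(x)$ with $j\geq1$. Let $w_q'$ be the same number for $\lambda_p$. We have $w_q'\leq w_q$; for partitions, compare \cite{Fay}. Indeed, $\tau_q^j$ maps each $\tau_p$-orbit onto a $\tau_p$-orbit, preserving order. For given bead numbers on the two orbits, the number of beads mapped to gaps is smallest when all beads have been moved as far as possible. Put $a=\nu_q|\bT_q^F|$. As $w_q'\leq w_q<q$, the hook formula gives
\[
d_q(\gamma)=aw_q,\qquad d_q(\lambda_p)=aw_q'+w_p\,\nu_q|\bT_p^F|.
\]
If $w_p=0$ there is nothing to prove, so let $w_p>0$.

Suppose that $q\nmid|\bT_p^F|$. Then $d_q(\lambda_p)\leq d_q(\gamma)$, and equality means $w_q'=w_q$. In that case the classical factor of $\bL_p$ contains a product of $w_q$ tori $\bT_q$. Its centralizer is a Levi subgroup of the same shape as $\bL_q$. The two are conjugate, also in type $\mathrm D$, because $n-n_qw_q>0$. This gives a common torus.

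Suppose that $q\mid|\bT_p^F|$. Then $\tau_p=\tau_q^j$ for some $j\geq1$, and $w_q=jw_p+w_q'$. Hence $j<q$ and $\nu_q|\bT_p^F|=a$. Again $d_q(\lambda_p)\leq d_q(\gamma)$. Equality forces $j=1$, and then $\bL_p$ and $\bL_q$ are conjugate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} for components of Lie type}

\begin{proposition}\label{prop:lie}
The component $L$ is good if $S$ is not covered by Proposition~\ref{prop:small}.
\end{proposition}

\begin{proof}
\noindent\textbf{Case 1: Suzuki and Ree groups.}
By Lemma~\ref{lem:nofield}, $U,U'\leq S$. Each of them is cyclic or a Sylow subgroup. For ${}^2\mathrm B_2$ and ${}^2\mathrm G_2$, the Sylow subgroups themselves are cyclic. For ${}^2\mathrm F_4$, we have $U=Z^\circ(\bM)^F_p$, and an $F$-stable torus with non-cyclic $p$-part contains a Sylow $p$-subgroup. If both groups are cyclic, use \eqref{eq:xy}. If one is cyclic and the other is Sylow, use Lemma~\ref{lem:num}(ii). If both are Sylow, combine Lemma~\ref{lem:num}(ii) with \cite{Hall}.

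\smallskip
In the remaining cases, let $\tilde T\leq\tilde G$ be the finite torus given by Proposition~\ref{prop:torus}, with $\tilde D_p,\tilde D_q\leq\tilde T$. Let $\bar T$ be its image in $\tilde S=\tilde G/Z(\tilde G)$. We have $\tilde G=\bG^F\tilde T$, and $\tilde G/\bG^F$ is abelian. So the image of $\tilde D_p$ is a defect group of $\hat c$ in its stabilizer in $\tilde S$, and likewise for $q$. After replacing $U$ and $U'$ by $S$-conjugates, we may therefore assume that $U_0=U\cap\tilde S$ and $U_0'=U'\cap\tilde S$ lie in the images of $\tilde D_p$ and $\tilde D_q$.

\smallskip
\noindent\textbf{Case 2: $U,U'\leq\tilde S$.}
Both groups lie in the abelian group $\bar T$, so $L$ is good.

\smallskip
\noindent\textbf{Case 3: $U'\not\leq\tilde S$, say.}
By Lemma~\ref{lem:nofield}, $S=\PSL_n(\varepsilon r)$ with $q\mid\gcd(n,r-\varepsilon)$. The group $U'/U_0'$ is cyclic of $q$-power order $k>1$, and by Lemma~\ref{lem:cyc} we may assume that $U_0'\neq1$. Write $r=r_0^k$. Modulo $U'_0$, the group $U'$ is generated by an endomorphism $\phi$ that is the standard Frobenius of $\GL_n(\varepsilon r_0)$ times an inner automorphism. Then $\phi^k$ is $F$ times conjugation by an element of $\tilde D_q$. By \eqref{eq:FS}, $\tilde D_q$ is the Sylow $q$-subgroup of a torus $\prod_{j=1}^m\GL_1((\varepsilon r)^{n_j})$ with $\sum_jn_j=n$.

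We claim that $m\leq2$. Otherwise, put $Q=\tilde D_q\cap\bG^F$ and $\bS_1=Z^\circ(C_\bG(Q))$. The weights of $Q$ on different blocks of the natural module are distinct. So $\bS_1$ contains an $(m-1)$-dimensional torus of block scalars, and $\bS_1^F$ has $q$-rank at least $2$. On $\bS_1$ we have $\phi^k=F$. For its cocharacter lattice $X$,
\[
\bS_1^F\cong X/(\phi^k-1)X,\qquad[\bS_1^F,\phi]\cong X/(1+\phi+\dots+\phi^{k-1})X.
\]
Modulo $q$, these two operators are $(\phi-1)^k$ and $(\phi-1)^{k-1}$. As $k\geq3$, the group $[\bS_1^F,\phi]$ also has $q$-rank at least $2$. But $(\bS_1^F)_q\leq Q$ since $Q$ is radical, and $[Q,\phi]$ lies in the cyclic group $Z(\bG^F)$ since $U'$ is abelian. This contradiction proves the claim.

The number of blocks of $\tilde G$ covering $\hat c'$ is prime to $q$, so $\phi$ fixes one of them. Hence the map $z\mapsto z^{\varepsilon r_0}$ permutes the eigenvalues of a central multiple of $t_{q'}$. As $m\leq2$ and $k$ is odd, it preserves each orbit of its $k$-th power, so $q\nmid n_j$ for all $j$. Since $q\mid n$, we get $m=2$ and $n_1\neq n_2$.

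Thus $t$ is regular, $\tilde T$ is the torus of type $(n_1,n_2)$, and $\tilde D_p=\tilde T_p$ by (J1). Moreover, $\tilde D_q$ is central in $\tilde K=\GL_{n_1}(\varepsilon r)\times\GL_{n_2}(\varepsilon r)$. If also $U\not\leq\tilde S$, the same argument allows us to assume that $U_0\neq1$ and $p\nmid n_1n_2$.

Let $\Psi$ be the standard group of field automorphisms of order $|U:U_0|\,|U':U_0'|$. This order is prime to $n_1n_2$, so we may choose $\tilde T\leq\tilde K$ to be $\Psi$-stable. Since $n_1\neq n_2$, the normalizer of $U_0'$ in $\tilde S$ is the image $\bar K$ of $\tilde K$. So, as automorphisms of $S$, we have $\phi\in\bar K\Psi$ and $\phi^k\in Z(\bar K)$. By Lang's theorem in $\mathrm{PGL}_{n_1}\times\mathrm{PGL}_{n_2}$, a $\bar K$-conjugate of $\phi$ lies in $Z(\bar K)\Psi$. As $\tilde S=S\bar T$, an $S$-conjugate of $U'$ lies in $\bar T\Psi$. The same holds for $U$, by this argument or because $U\leq\bar T$.

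We may thus assume that $U,U'\leq\bar T\Psi$. By \eqref{eq:UU}, $(\bar T\cap S)UU'$ is a solvable group, and $U$, $U'$ are Sylow subgroups of it. After conjugating $U'$ by $\bar T\cap S$, the product $W=UU'$ is a Hall subgroup, and
\[
[U,U']\leq W\cap S=(U\cap S)\times(U'\cap S).
\]
The weights of $\tilde T_p\cap\bG^F$ on the natural module form at most two Frobenius orbits, of lengths dividing $n_1$ and $n_2$. So the order of $N_S(U\cap S)/C_S(U\cap S)$ divides $2n_1n_2$, which is prime to $q$. Also $N_S(U'\cap S)=C_S(U'\cap S)$, since $\tilde D_q$ consists of scalars on two blocks of different sizes. By \eqref{eq:UU}, $U'$ centralizes $U\cap S$ and $U$ centralizes $U'\cap S$. Hence $[U,U']\leq Z(W)$, and so $[U,U']=1$.
\end{proof}

\section*{Conclusion and open questions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In a minimal counterexample, every component $L_i$ is good by Propositions~\ref{prop:small} and~\ref{prop:lie}. This contradicts Lemma~\ref{lem:glue}.
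\end{proof}

We have not proved Conjecture (CD) in general. Outside the cases of Theorems~\ref{thm:B} and~\ref{thm:D}, it remains open when a defect group is non-abelian or one of the primes is at most~$5$. Lemmas~\ref{lem:eigen} and~\ref{lem:quot} and the argument of Lemma~\ref{lem:min} apply in these cases too.

One may also ask whether Theorem~\ref{thm:D} holds for all finite groups. This would extend the conjecture of \cite{NRS} to arbitrary blocks. Our method does not reach it, because \eqref{eq:basic} uses all the common characters of the two blocks.

\end{document}
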